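\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\title{The Girth of Friends-And-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Star}{\text{Star}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\maketitle

\begin{abstract}
We determine the girth of every friends-and-strangers graph $\FS(X,Y)$, solving a problem of Defant and Kravitz. The difficult case is $Y=\Star_n$, the sliding puzzle on $X$. There we prove that the girth is the minimum of an explicit cost over the subgraphs of $X$ of six types: cycles, barbells, three kinds of theta graphs, and subdivisions of $K_4$ in which two adjacent edges are left undivided. Jeong found the first five types and conjectured that they suffice. The sixth disproves his conjecture, and it is the only type that was missing. We also list all minimal graphs for this problem, find all possible values of the girth, and compute the girth in time polynomial in the size of $X$ and $Y$.
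\end{abstract}

\section{Introduction}

The following construction is due to Defant and Kravitz.

\begin{definition}[\cite{DK}]
Let $X$ and $Y$ be simple graphs on $n$ vertices. A \textbf{configuration} is a bijection $\sigma:V(X)\to V(Y)$. The \textbf{friends-and-strangers graph} $\FS(X,Y)$ has the configurations as its vertices, and joins $\sigma$ to $\sigma\circ(a\ b)$ whenever $\{a,b\}\in E(X)$ and $\{\sigma(a),\sigma(b)\}\in E(Y)$.
\end{definition}

\noindent One thinks of $Y$ as a network of friendships among people standing on the vertices of $X$, where only neighboring friends may trade places. When $Y$ is the star $\Star_n=K_{1,n-1}$, every move involves its center. We then call the center the \textbf{hole} and the leaves \textbf{tiles}. Thus $\FS(X,\Star_n)$ is the graph of positions of the sliding puzzle on $X$, and the $4\times4$ grid gives the $15$-puzzle.

This article concerns the girth $g(\FS(X,Y))$, the length of a shortest cycle. For the sliding puzzle, this is the least positive number of moves that restores every tile, provided that no move immediately undoes the previous one. We abbreviate
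\[
\gamma(X)=g\big(\FS(X,\Star_{|V(X)|})\big).
\]

\subsection{Prior Work}

Wilson \cite{Wilson} found the components of $\FS(X,\Star_n)$ for biconnected $X$, and Kornhauser, Miller and Spirakis \cite{KMS} bounded their diameters by $O(n^3)$. For general $Y$, connectivity has been studied under degree conditions and for random graphs \cite{ADK,BDGM,Bangachev,Krishnan}, and diameters are treated in \cite{AL,JeongDiam}.

Defant and Kravitz \cite{DK} observed that the girth is $4$ when $X$ and $Y$ each have two disjoint edges. This leaves essentially the case $Y=\Star_n$, which they left open. The closest work to ours is that of Jeong \cite{Jeong}. Let $\mathcal G$ be the set of graphs $X$ with $\gamma(X)<\infty$ such that $\gamma(X')>\gamma(X)$ for every proper subgraph $X'$. Problem 1.4 of \cite{Jeong} asks for a description of $\mathcal G$. Jeong constructed five families of short cycles, which yield an explicit set $\tilde{\mathcal G}\subseteq\mathcal G$ \cite[Theorem 1.5]{Jeong}. He showed that any further member of $\mathcal G$ is a theta graph with four or five paths, or a subdivision of $K_4$ or $K_{3,3}$ \cite[Theorem 1.6]{Jeong}. He left these four infinite families unresolved and conjectured that $\mathcal G=\tilde{\mathcal G}$.

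\subsection{Main Results}

\subsubsection{A Formula for the Girth}

We write $|H|$ for the number of \emph{edges} of a graph $H$. A \textbf{barbell} consists of two cycles $C_1,C_2$ and a path $P$ joining them, with no other intersections. We allow $|P|=0$, in which case the cycles share one vertex. For $r\ge3$, a \textbf{$\theta_r$-graph} consists of two vertices, its \textbf{poles}, joined by $r$ internally disjoint paths. Their lengths are always denoted $p_1\le\dots\le p_r$. A \textbf{branch} of a graph is a path whose ends have degree at least $3$ and whose inner vertices have degree $2$. Two disjoint branches of a subdivided $K_4$ are called \textbf{opposite}.

\begin{definition}\label{def:basic}
A graph $H$ is \textbf{basic} if it has one of the following six types. Its \textbf{cost} $c(H)$ is given in the last column.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l p{0.5\textwidth} l}
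Type & Description & $c(H)$\\ \hline
cycle & & $|H|(|H|-1)$\\
barbell & & $2|C_1|+2|C_2|+4|P|$\\
$\theta$-graph & a $\theta_3$-graph with $p_1\ge2$ & $4|H|$\\
$\tilde\theta$-graph & a $\theta_3$-graph with $p_1=1$ & $6|H|$\\
$\tilde\theta_4$-graph & a $\theta_4$-graph with $p_1=1$ & $4|H|-2(p_3+p_4)$\\
$\tilde K_4$-graph & a subdivided $K_4$ in which two branches with a common end are single edges, the branches opposite to them having lengths $a$ and $b$ & $4|H|-2(a+b)$
\end{tabular}
\end{center}
If several pairs of branches qualify in the last row, we take the one giving the least cost.
\end{definition}

\begin{theorem}\label{thm:main}
For every graph $X$ on $n$ vertices,
\[
g(\FS(X,\Star_n))=\min\{c(H): H\text{ is a basic subgraph of }X\},
\]
where the minimum of the empty set is $\infty$.
\end{theorem}

\noindent The first five types, with their costs, come from \cite{Jeong}. The sixth cannot be omitted.

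\begin{example}\label{ex:counter}
Let $X$ be a $21$-cycle together with one more vertex, joined to three equally spaced vertices of the cycle. This is a $\tilde K_4$-graph of cost $4\cdot24-2(7+7)=68$. Its proper basic subgraphs are cycles of cost at least $72$, $\theta$-graphs of cost $92$, and $\tilde\theta$-graphs of cost $102$. Hence $\gamma(X)=68$ and $X\in\mathcal G\setminus\tilde{\mathcal G}$.
\end{example}

\noindent Since $\FS(X,Y)\cong\FS(Y,X)$, the next statement covers all pairs of graphs.

\begin{corollary}\label{cor:all}
If $X$ and $Y$ each have two disjoint edges, then $g(\FS(X,Y))=4$. If $Y$ does not have two disjoint edges, then one of the following holds.
\begin{enumerate}
\item $Y$ is a triangle together with isolated vertices. The girth is $4$ if $X$ has a triangle, $6$ if $X$ has no triangle but has a vertex of degree at least $2$, and $\infty$ otherwise.
\item $Y$ is $\Star_m$ together with isolated vertices, for some $m\ge1$. The girth is the least cost of a basic subgraph of $X$ with at most $m$ vertices.
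\end{enumerate}
\end{corollary}

\subsubsection{Minimal Graphs, Values and Computation}

Theorem \ref{thm:main} gives a complete answer to Jeong's problem. In a $\tilde K_4$-graph, let $a\le b$ be as in Definition \ref{def:basic}. Let $s$ be the length of the third branch at the common end of the two single edges, and let $t$ be the length of the branch opposite to that one.

\begin{theorem}\label{thm:G}
The set $\mathcal G$ consists of $\tilde{\mathcal G}$ and the $\tilde K_4$-graphs that satisfy all of the following.
\begin{itemize}
\item $2(a+b)+4(s+t+2)<k(k-1)$, where $k=\min\{t+2,\ a+s+1\}$.
\item $2s<a+b$ and $b<2a+s+t+2$.
\item $2t<a+b$ if $s\ge2$, and $t\le a+b+1$ if $s=1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:values}
The finite girths of friends-and-strangers graphs are exactly $4$, $6$, $12$, $20$ and the even integers that are at least $24$. Given $X$ and $Y$, the girth of $\FS(X,Y)$ can be computed in time polynomial in $n$.
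\end{corollary}

Section \ref{sec:upper} proves the upper bound in Theorem \ref{thm:main}, Section \ref{sec:lower} the lower bound, and Section \ref{sec:cons} the remaining statements. The lower bound starts from one observation: if a cycle of the puzzle is shorter than those obtained by circling a cycle of $X$, then every tile moves within a tree. This strongly restricts the branches that the hole traverses only twice. We follow \cite{Jeong} in disposing of barbells first and then examining the graphs that have none, but we prove everything we use.

\section{Preliminaries}

\subsection{Notation}

\begin{itemize}
\item The length of a walk $W$ is $|W|$, and its reverse is $\overline W$. Walks are concatenated from left to right. The \textbf{support} of a walk is the graph formed by the edges it uses.
\item A walk is \textbf{reduced} if it never crosses an edge and then immediately crosses it back.
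\item If $e$ is a branch of $H$, then $H-e$ is obtained by deleting the edges and inner vertices of $e$. In a subdivided $K_4$ or $K_{3,3}$, we write $xy$ for the branch with ends $x$ and $y$.
\end{itemize}

\subsection{Basic Properties}

We use three elementary facts without further comment. A nonempty reduced closed walk contains a cycle. If its support has exactly one cycle, then the walk follows a (possibly trivial) path to that cycle, goes around it one or more times in a single direction, and returns along the same path. Finally, a connected graph with at least two cycles contains a barbell or a $\theta_3$-graph. We also use ear decompositions, the max-flow min-cut theorem and K\H{o}nig's theorem, for which see \cite{Diestel}.

\begin{definition}
A \textbf{relation} in $X$ is a nonempty closed walk $W$ such that $WW$ is reduced, and such that every tile returns to its starting vertex when the hole follows $W$.
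\end{definition}

\noindent A cyclic shift of a relation is a relation, so we may start one wherever we like. A relation in a subgraph of $X$ is a relation in $X$.

\begin{lemma}\label{lem:relation}
The least length of a relation in $X$ is $\gamma(X)$. Moreover, every nonempty reduced closed walk that restores all tiles has length at least $\gamma(X)$.
\end{lemma}

\begin{proof}
The neighbors of a configuration correspond bijectively to the neighbors in $X$ of the vertex holding the hole. So a walk in $\FS(X,\Star_n)$ is reduced exactly when the walk of the hole is reduced. Hence every cycle of $\FS(X,\Star_n)$ gives a relation of the same length. Conversely, a walk as in the second statement gives a nonempty reduced closed walk in $\FS(X,\Star_n)$, which contains a cycle.
\end{proof}

\section{Upper Bound on the Girth}\label{sec:upper}

Let $C$ be a cycle, with its vertices numbered in order by $\mathbb Z/|C|\mathbb Z$. Let $x\notin V(C)$, and let $Q$ be a path from $x$ to a vertex $v$ of $C$ that meets $C$ only at $v$. For $j\neq0$, the \textbf{loop} $R_v^j$ is the walk that follows $Q$, goes $|j|$ times around $C$, and returns along $\overline Q$. It goes around in the decreasing direction if $j>0$, and in the increasing direction otherwise.

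This loop restores the tiles on $Q$ and permutes those on $C$ by $r_v^j$. Here $r_v$ fixes $v$, sends $v-1$ to $v+1$, and sends every other $i$ to $i+1$. If $\rho(i)=i+1$ and $\tau_v=(v\ \ v+1)$, then $r_v=\tau_v\circ\rho$. Therefore
\begin{equation}\label{eq:loops}
r_u\circ r_w^{-1}=\tau_u\circ\tau_w,\qquad r_{v+1}\circ r_v=\rho^2 .
\end{equation}
The right side of the second identity does not depend on $v$. This is the source of the sixth type.

\begin{proposition}\label{prop:upper}
Every basic graph $H$ has a relation of length $c(H)$.
\end{proposition}

\begin{proof}
Cases 1--4 are the constructions of \cite{Jeong}. In each case it is evident that the walk stays reduced when repeated.

\paragraph{Case 1: Cycles.} One turn permutes the $|H|-1$ tiles cyclically, so we make $|H|-1$ turns.

\paragraph{Case 2: Barbells.} Start at the end of $P$ on $C_1$. Let $A$ go once around $C_1$. Let $B$ follow $P$, go once around $C_2$, and return. These walks move the tiles on disjoint sets of vertices, so $AB\overline A\,\overline B$ is a relation.

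\paragraph{Case 3: $\theta$-graphs and $\tilde\theta$-graphs.} Let $u,w$ be the poles, let $C$ be formed by the two shortest branches, and let $x$ be an inner vertex of the third. The walk $R_w^{-1}R_u^1$ has length $2|H|$ and acts as $\tau_u\circ\tau_w$. This permutation has order $2$ if $p_1\ge2$ and order $3$ if $p_1=1$.

\paragraph{Case 4: $\tilde\theta_4$-graphs.} When the hole is on a pole, regard the other pole as a single position $*$. Traversing branch $i$ from the first pole to the second then acts as a cyclic permutation $g_i$ of $*$ and the inner vertices of that branch. The opposite traversal acts as $g_i^{-1}$, and $g_1$ is the identity. Traverse the branches in the order
\[
3,1,2,4,1,2,1,3,2,1,4,2 .
\]
Multiplying from left to right, the effect is $g_3q^{-1}g_3^{-1}q$ with $q=g_2g_4g_2^{-1}$. Now $q$ moves only the inner vertices of branch $4$ and one inner vertex of branch $2$, so it commutes with $g_3$.

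\paragraph{Case 5: $\tilde K_4$-graphs.} Let $wy$ and $wu$ be the two single edges, and let $x$ be the fourth vertex of degree $3$. Let $C$ be the cycle that avoids $x$, numbered so that $y,w,u$ are $-1,0,1$. By \eqref{eq:loops}, the walk
\[
R_{-1}^{1}\,R_0^{1}\,R_1^{-1}\,R_0^{-1}
\]
acts as $(r_1\circ r_0)^{-1}\circ(r_0\circ r_{-1})$, which is the identity. It traverses $xy$ and $xu$ twice each and every other branch four times. The branches $xy$ and $xu$ are those opposite to the single edges, so its length is $c(H)$.
\end{proof}

\section{Lower Bound on the Girth}\label{sec:lower}

If $X$ has no relation, there is nothing more to prove. Throughout this section, $W$ is a shortest relation in $X$, its support is $H$, and $k=g(H)$. The graph $H$ is connected and has minimum degree at least $2$. Call a subgraph of $H$ \textbf{cheap} if it is basic and has cost at most $|W|$. To prove Theorem \ref{thm:main}, we must find a cheap subgraph. A shortest cycle is cheap unless
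\begin{equation}\label{eq:short}
|W|<k(k-1),
\end{equation}
so we assume \eqref{eq:short} from now on.

\subsection{Tracks and Multiplicities}

The \textbf{track} of a tile is the support of the closed walk it makes while the hole follows $W$.

\begin{lemma}\label{lem:track}
No track contains a cycle. Consequently, between two visits to the same vertex, a tile crosses each edge equally often in the two directions.
\end{lemma}

\begin{proof}
Repeat $W$ periodically, and let $v_i$ be the position of the hole after step $i$. A tile that moves at step $i$ lands on $v_{i-1}$. If its next move is at step $j$, then $v_j=v_{i-1}$. The reduced closed walk $v_{i-1},\dots,v_j$ has length at least $k$, so $j-i\ge k-1$. By \eqref{eq:short}, the tile moves fewer than $k$ times in a period. Its track therefore has fewer than $k$ edges.
\end{proof}

In particular, a tile that is pushed along a cycle in a single direction cannot come back to where it began.

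Each step of the hole moves one tile across the same edge in the opposite direction. So $W$ itself crosses each edge $e$ of $H$ equally often in the two directions, say $\mu(e)\ge1$ times in each. It follows that $H$ is not a cycle and that
\[
|W|=2\sum_{e\in E(H)}\mu(e).
\]
Thus $|W|>2k$, and \eqref{eq:short} gives $k\ge4$.

Since $W$ is reduced, the \textbf{multiplicity} $\mu$ is constant along each branch. An edge or branch is \textbf{light} if its multiplicity is $1$, and \textbf{heavy} otherwise. If $\lambda$ is the number of light edges, then
\begin{equation}\label{eq:light}
|W|\ge4|H|-2\lambda .
\end{equation}

\subsection{Barbells}

\begin{proposition}\label{prop:barbell}
If $H$ contains a barbell, then it contains a cheap one.
\end{proposition}

\begin{proof}
First, no bridge $e$ of $H$ is light. Otherwise $W=eU\overline eV$, where $U$ and $V$ are nonempty reduced closed walks on different sides of $e$. The walks $eU\overline e$ and $V$ move the tiles on disjoint sets of vertices, so $V$ restores all tiles. As $|V|<|W|$, this contradicts Lemma \ref{lem:relation}.

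Let $C_1,C_2$ be the cycles of a barbell. If they share a vertex, its cost is at most $2|H|\le|W|$. Otherwise contract each of them to a vertex, and give every remaining edge $e$ capacity $\mu(e)$. Every cut has capacity at least $2$, as there is no light bridge. So there are two paths from $C_1$ to $C_2$ that together use each edge $e$ at most $\mu(e)$ times. If $P$ is the shorter one, then $|C_1|+|C_2|+2|P|\le\sum_e\mu(e)$, as required.
\end{proof}

The following list also appears in \cite[Section 4]{Jeong}.

\begin{lemma}\label{lem:structure}
If $H$ contains no barbell, then it is a $\theta_r$-graph or a subdivision of $K_4$ or $K_{3,3}$.
\end{lemma}

\begin{proof}
Any two cycles of $H$ share at least two vertices. Every end block of $H$ contains a cycle, so $H$ is biconnected. It is thus built from a cycle by adding open ears, and the first ear produces a $\theta_3$-graph. Suppose that a further ear, with ends $x\neq y$, is added to a graph $G$ on our list. Any path from $x$ to $y$ in $G$ forms a cycle with the ear. Hence
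\begin{center}
$(*)$\quad every path from $x$ to $y$ in $G$ meets every cycle of $G$ in at least two vertices.
\end{center}

Let $G$ be a $\theta_r$-graph. If $x,y$ are its poles, we obtain a $\theta_{r+1}$-graph. Otherwise $(*)$ shows that they do not lie on a common branch, so they are inner vertices of different branches. Applying $(*)$ to the path joining them through one pole gives $r=3$, and we obtain a subdivided $K_4$.

For a vertex $v$ of degree $3$ in $G$, let $S[v]$ be the union of the branches at $v$, and let $S(v)$ be $S[v]$ without its three far ends. Let $G$ be a subdivided $K_4$. If $x$ has degree $3$, then $y\in S(v)$ for some $v\ne x$. The path from $x$ to $y$ in $S[v]$ meets the cycle avoiding $v$ only at $x$, contrary to $(*)$. So $x$, and likewise $y$, has degree $2$. By $(*)$ they do not lie in a common $S(v)$. They therefore lie on opposite branches, and we obtain a subdivided $K_{3,3}$.

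Let $G$ be a subdivided $K_{3,3}$. Choose $v$ with $x\in S(v)$, and then $v'$ in the other class with $y\in S[v']$. The path from $x$ to $y$ in $S[v]\cup S[v']$ meets the cycle avoiding $v$ and $v'$ at most at $y$. So no ear can be added.
\end{proof}

\noindent For the rest of the section, we assume that $H$ is one of the graphs in Lemma \ref{lem:structure}.

\subsection{Light Branches}

Let $e$ be a light branch, oriented from $x$ to $y$. We always write
\[
W=e\,U\,\overline e\,V,
\]
where $U$ and $V$ are nonempty reduced closed walks in $H-e$, based at $y$ and $x$ respectively. For an oriented branch $f$, let $z_e(f)$ be the number of traversals of $f$ in $U$ minus the number of traversals of $\overline f$. Then $z_e$ is a circulation on $H-e$, and the corresponding circulation for $V$ is $-z_e$. If $f\neq e,\overline e$ is also light, then
\begin{equation}\label{eq:skew}
z_e(f)=-z_f(e)\in\{0,1,-1\}.
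\end{equation}
Indeed, the pair $(z_e(f),z_f(e))$ is $(1,-1)$ if the traversals occur in the cyclic order $e,f,\overline e,\overline f$. It is $(-1,1)$ for the order $e,\overline f,\overline e,f$, and $(0,0)$ otherwise.

If $x$ has degree $3$, a \textbf{pass} through $x$ is a pair of consecutive traversals, into and out of $x$, of the two branches other than $e$. The circulation $z_e$ has the same absolute value on these two branches, which we call its \textbf{flow through $x$}.

\begin{lemma}\label{lem:light}
The following statements hold, as do their analogues for $V$ and $y$.
\begin{enumerate}
\item[(a)] If $U$ visits $x$, then the branch along which it first arrives is later traversed by $U$ in the opposite direction.
\item[(b)] Suppose that $x$ has degree $3$. Then $U$ passes through $x$ either in both directions or not at all. If the flow of $z_e$ through $x$ is $\alpha>0$, then both other branches at $x$ have multiplicity at least $\alpha+1$. In particular, the flow is zero if $x$ meets a second light branch.
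\item[(c)] If $x$ has degree $3$ and neither of the other branches at $x$ is a single edge, then $U$ does not pass through $x$ exactly three times.
\end{enumerate}
\end{lemma}

\begin{proof}
The first step of $e$ places a tile $T$ on $x$. By Lemma \ref{lem:track}, the only other crossing of that edge moves the same tile. So $T$ is on $x$ at both the beginning and the end of $U$. The first arrival of $U$ at $x$ moves $T$ across an edge, and by Lemma \ref{lem:track} it must cross back during $U$. This proves (a) and the first assertion of (b). If $U$ makes $n_+$ and $n_-$ passes in the two directions and $\alpha=|n_+-n_-|>0$, then $n_+,n_-\ge1$. Hence $\max\{n_+,n_-\}\ge\alpha+1$, which completes (b).

For (c), let $x^-$ and $x^+$ be the neighbors of $x$ in $H-e$. They have degree $2$, so during $U$ their tiles change only in passes through $x$. Suppose that there are exactly three passes. Then $T$ lies in $\{x^-,x^+\}$ after the first and before the third, hence both before and after the second. But a pass shifts the tiles on $x^-$ and $x^+$ by one edge, which takes them out of $\{x^-,x^+\}$.
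\end{proof}

\begin{lemma}\label{lem:zero}
If $z_e=0$, then $H-e$ has two $\theta_3$-subgraphs, possibly equal, all of whose common edges are heavy.
\end{lemma}

\begin{proof}
Each of $U$ and $V$ crosses every edge of its support in both directions. So each support has at least two cycles. Since $H$ has no barbell, each support contains a $\theta_3$-graph. An edge lying in both is crossed at least four times.
\end{proof}

\subsection{Products of Loops}

The next lemma is a converse to the identities \eqref{eq:loops}.

\begin{lemma}\label{lem:wheel}
Let $C$ be a cycle of $H$. Suppose that $W=R_{v_1}^{j_1}\cdots R_{v_m}^{j_m}$ is a concatenation of loops around $C$, based at a vertex outside $C$, in which cyclically consecutive vertices $v_i$ are distinct. Then $m\ne3$. If $m=4$ and $v_1=v_3$, then one of the following holds.
\begin{itemize}
\item $v_2$ and $v_4$ are the two distinct neighbors of $v_1$ on $C$.
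\item $v_2=v_4$, and this vertex is not a neighbor of $v_1$ on $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the tiles that lie on $C$ between loops. Unroll $C$ to $\mathbb Z$, repeating the tiles periodically. By Lemma \ref{lem:track}, every copy of a tile returns to its starting integer. Also $\sum_i j_i=0$, since $W$ crosses each edge equally often in the two directions.

Let $T_i$ be the tile on $v_i$ before and after loop $i$; we say that it is \emph{parked} in that loop. Every other tile advances by $j_i+\sgn j_i$ if it \emph{jumps} over $v_i$, and by $j_i$ otherwise. By Lemma \ref{lem:track}, no tile jumps twice in one loop. Thus each tile $T$ satisfies
\begin{equation}\label{eq:jump}
\sum_{i:\ T_i=T}j_i=\sum_{i:\ T\text{ jumps in loop }i}\sgn j_i .
\end{equation}
Call $i$ \emph{single} if $T_i$ is parked in no other loop. In that case, \eqref{eq:jump} shows that at least $|j_i|$ other exponents have the sign of $j_i$. Cyclically consecutive tiles $T_i$ are distinct. So if $m=3$, every index is single. But one of the two signs occurs exactly once, a contradiction.

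Now let $m=4$ and $v_1=v_3$. Loop $2$ moves $T_1$ off $v_1$, so $T_1\ne T_3$, and the indices $1$ and $3$ are single. If $2$ and $4$ are also single, then each sign occurs twice. Otherwise the tile $T_2=T_4$ advances only in loops $1$ and $3$. This forces $j_3=-j_1$, hence $j_4=-j_2$, and again each sign occurs twice. Let $i'$ be the other index with the same sign as $i$.

Let $i$ be single. By \eqref{eq:jump}, we have $|j_i|=1$, and $T_i$ jumps in loop $i'$ and in no other. Exactly one tile jumps in loop $i$, and it changes order with $T_i$ on $\mathbb Z$. This order must change again. Two tiles change order only when one is parked and the other jumps over it, and $T_i$ is not parked again. Hence \emph{the tile that jumps in loop $i$ is $T_{i'}$.}

Number $C$ so that $v_1=v_3=0$ and $j_1=1$. Then $T_{1'}$ moves from $-1$ to $1$ in loop $1$. If $1'\in\{2,4\}$, then $j_3=-1$, and $T_{3'}$ moves from $1$ to $-1$ in loop $3$. Both possibilities, $(1',3')=(2,4)$ and $(1',3')=(4,2)$, give $v_2=1$ and $v_4=-1$.

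If $1'=3$, then $j_3\neq-j_1$. So all indices are single, and the exponents are $1,-1,1,-1$. The tile $T_4$ jumps to $v_2-1$ in loop $2$ and advances without a jump in loop $3$, so $v_4=v_2$. The tile $T_3$ is on $-1$ after loop $4$ and on $1$ before loop $2$, so $v_4\ne-1$ and $v_2\ne1$.
\end{proof}

\subsection{Theta Graphs}

\begin{proposition}\label{prop:theta3}
If $H$ is a $\theta_3$-graph, then $H$ is cheap.
\end{proposition}

\begin{proof}
If a branch were light, then $U$ would go around the remaining cycle in one direction, contrary to Lemma \ref{lem:light}(a). So $\mu\ge2$ everywhere, which suffices if $p_1\ge2$. Let $p_1=1$. We must show that no branch $e$ has multiplicity $2$. Suppose that one does. Orient it from the pole $u$ to the pole $w$, and let $C=H-e$. Between consecutive traversals of $e$, the hole makes a nonempty \emph{run} along $C$ in one direction.

\paragraph{Case 1: $|e|\ge2$.} Here $u$ and $w$ are neighbors on $C$. If the four traversals alternate in direction, cut $W$ at its visits to a fixed inner vertex of $e$. This gives four loops, at $u,w,u,w$, contrary to Lemma \ref{lem:wheel}.

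Otherwise the traversals occur in the cyclic order $e,e,\overline e,\overline e$. Let $u'$ be the neighbor of $u$ on $e$, and let $T_1,\dots,T_4$ be the tiles that they move across $\{u,u'\}$. The tile $T_4$ stays on $u'$ until the next traversal, so $T_4=T_1$. Lemma \ref{lem:track} then gives $T_3=T_2$. But the run between the second and third traversals goes around $C$ at least once. It pushes $T_2$ off $u$ in a single direction, so $T_2$ is not on $u$ for the third traversal. This is a contradiction.

\paragraph{Case 2: $|e|=1$.} Number the crossings of $e$ by $1,\dots,4$, and let run $i$ follow crossing $i$. A tile that crosses $e$ never travels the whole length of another branch, by Lemma \ref{lem:track}. Run $i$ moves the tile carried by crossing $i$ off its pole, and so leaves it on an inner vertex of a branch. Consecutive crossings therefore carry different tiles. By Lemma \ref{lem:track}, the tiles carried are $A,B,A,B$ for some $A\ne B$, and each of them crosses $e$ once in each direction.

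The tile carried by crossing $i$ must be back on the same pole for crossing $i+2$. So runs $i$ and $i+1$ have opposite directions around $C$, and runs $1$ and $3$ have the same direction. These two runs move $A$ off different poles. Hence $A$ lies inside different branches at crossings $2$ and $4$.

Call the tiles of $H$ other than $A$ and $B$ \emph{ordinary}. They keep their cyclic order on $C$, and $B$ stays in one gap of this order except at crossings $2$ and $4$. It follows that $u$ lies in the same gap at these two crossings, and so does $w$. These two gaps are distinct: since $k\ge4$, each of the two branches in $C$ has at least two inner vertices, and so holds an ordinary tile. Thus each of these branches holds the same ordinary tiles at crossings $2$ and $4$. It holds $A$ at exactly one of those times. This is impossible, as its inner vertices are all occupied by tiles at both times.
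\end{proof}

\begin{proposition}\label{prop:thetar}
If $H$ is a $\theta_r$-graph with $r\ge4$, then it has a cheap subgraph.
\end{proposition}

\begin{proof}
Let $\mu_i$ be the multiplicity of the branch of length $p_i$. We claim that $\sum_i\min\{\mu_i,2\}\ge6$. Write $W$ as a cyclic word with one letter for each traversal of a branch. Adjacent letters name different branches and go in opposite directions between the poles.

If the claim fails, then either $r\le5$ and all branches are light, or $r=4$ and exactly one branch $h$ is heavy. In the second case, the $2\mu(h)$ traversals of $h$ are separated by the six light letters, so $\mu(h)\le3$. Equality would put them in every second position, all in the same direction. So $\mu(h)=2$. In both cases the word has at most ten letters, of which at least six are light.

For any light branch, Lemma \ref{lem:light}(a) shows that $U$ contains the reverse of its first letter. This occurs in an even position other than the second, so $U$ has at least four letters. The same holds for $V$. Hence both have exactly four, and the two traversals of any light branch are five positions apart. Now some two light letters $e,f$ are adjacent. The walk $U$ belonging to $e$ begins with $f$, so it contains $\overline f$ among its four letters. This contradiction proves the claim.

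By the claim,
\[
|W|=2\sum_i\mu_ip_i\ge4p_1+4p_2+2p_3+2p_4 .
\]
If $p_1=1$, the four shortest branches form a cheap $\tilde\theta_4$-graph. Otherwise the three shortest form a cheap $\theta$-graph.
\end{proof}

\subsection{Subdivisions of $K_4$}

If $e,f,h$ are the branches at a vertex of degree $3$, then every arrival along $h$ is followed by a departure along $e$ or $f$. Therefore
\begin{equation}\label{eq:triangle}
\mu(h)\le\mu(e)+\mu(f).
\end{equation}

\begin{proposition}\label{prop:K4}
If $H$ is a subdivision of $K_4$, then it has a cheap subgraph.
\end{proposition}

\begin{proof}
Deleting a branch leaves a $\tilde\theta$-graph if the opposite branch is a single edge, and a $\theta$-graph otherwise. Since $k\ge4$, some branch is not a single edge, so $H$ contains a $\theta$-graph. If there is no light branch, this subgraph is cheap by \eqref{eq:light}. We may thus assume that there is a light branch. In each case below, the vertices of degree $3$ are named $x,y,u,w$, and $C$ is the cycle avoiding $x$.

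\paragraph{Case 1: Two light branches $e=xy$ and $f=xu$ share an end.} Write $W=eU\overline eV$. Suppose that $U$ passes through $x$. By Lemma \ref{lem:light}(b) it does so in both directions, and so uses both traversals of $f$. Then $V$ lies in $xw\cup C$ and passes through $y$ in one direction only, contrary to the same lemma. So $U$ avoids $x$, and $eU\overline e$ is a loop around $C$ at $y$. In the same way, the two traversals of $f$ belong to a loop at $u$.

Cut $W$ at its visits to $x$. The remaining pieces are loops at $w$, no two of them consecutive, and there are $\mu(xw)\in\{1,2\}$ of them by \eqref{eq:triangle}. Since $y\ne u$, Lemma \ref{lem:wheel} shows that $\mu(xw)=2$ and that $wy$ and $wu$ are single edges. Hence $H$ is a $\tilde K_4$-graph with $c(H)\le4|H|-2(|e|+|f|)$.

By \eqref{eq:light}, it remains to show that the three branches in $C$ are heavy. Each has an end at $y$ or $u$. Suppose that a light one has an end at $y$, say. Then $z_e$ has zero flow through both $x$ and $y$ by Lemma \ref{lem:light}(b), so $z_e=0$. But $H-e$ is itself a $\theta_3$-graph, so all its edges are heavy by Lemma \ref{lem:zero}. This is a contradiction, and $H$ is cheap.

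\paragraph{Case 2: No two light branches share an end.} Let $e=xy$ be a longest light branch. The only other branch that can be light is $uw$. Call the remaining four branches the \emph{sides}. If $|uw|\ge2$, then $H-e$ is a $\theta$-graph of cost $4|H|-4|e|$. It is cheap because $\lambda\le2|e|$. So let $|uw|=1$, in which case $\lambda\le|e|+1$. If a side is a single edge, then $H$ is a $\tilde K_4$-graph of cost at most $4|H|-2(|e|+1)$, and is cheap. So assume that all four sides have length at least $2$.

\subparagraph{Case 2.1: At most two sides have multiplicity $2$.} Name the sides $f_1,\dots,f_4$ so that $\mu(f_3),\mu(f_4)\ge3$. Put $q=|f_1|+|f_2|$ and $q'=|f_3|+|f_4|\ge4$. The graph $H-e$ is a $\tilde\theta$-graph, while $H-f_1$ and $H-f_2$ are $\theta$-graphs. We have
\[
\tfrac12c(H-e)+\tfrac14c(H-f_1)+\tfrac14c(H-f_2)=2|e|+5+4q+5q'\le2|e|+2+4q+6q'\le|W|,
\]
so one of these three graphs is cheap.

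\subparagraph{Case 2.2: At least three sides have multiplicity $2$.} We show that this cannot happen. By symmetry, let $\mu(xu)=\mu(xw)=\mu(yw)=2$. The eight traversals of $xu$ and $xw$ consist of the first and last traversals of $V$, together with three passes through $x$. By Lemma \ref{lem:light}(b) and (c), the walk $U$ makes either none of these passes, or two of them in opposite directions.

Suppose that it makes none. Then $U$ goes $j\ge1$ times around $C$, and the flow of $z_e$ through $y$ is $j$. As $\mu(yw)=2$, Lemma \ref{lem:light}(b) gives $j=1$. The other three traversals of $yw$ belong to $V$. So $V$ passes through $y$ exactly three times, contrary to Lemma \ref{lem:light}(c).

Suppose that it makes two. Then $V$ traverses each of $xu$ and $xw$ once in each direction. Being reduced, it is a concatenation of two loops around $C$, so it restores the tiles on the inner vertices of these two sides. Say that the first pass of $U$ goes from $u$ to $w$; the other direction is handled identically. Let $u'$ be the neighbor of $u$ on $xu$, which is an inner vertex. The first pass moves the tile $T$ on $u'$ to $u$. Before the second pass, the hole goes around $C$ at least once in one direction, which moves $T$ off $u$. The second pass therefore puts a different tile on $u'$. No other part of $eU\overline e$ visits $u'$. So $W$ does not restore the tile on $u'$, a contradiction.
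\end{proof}

\subsection{Subdivisions of $K_{3,3}$}

\begin{proposition}\label{prop:K33}
If $H$ is a subdivision of $K_{3,3}$, then it has a cheap $\theta$-subgraph.
\end{proposition}

\begin{proof}
By \eqref{eq:light}, it suffices to find two $\theta$-subgraphs that omit $d_1$ and $d_2$ edges of $H$, with $d_1+d_2\ge\lambda$. For a vertex $v$ of degree $3$, let $\Theta_v$ be the union of the six branches not incident to $v$. This is a $\theta$-graph, since each of its three paths consists of two branches of $H$.

If no three light branches are pairwise disjoint, then by K\H{o}nig's theorem two vertices $v,v'$ of degree $3$ meet them all. We then use $\Theta_v$ and $\Theta_{v'}$. Otherwise label the vertices of degree $3$ by $\mathbb Z/6\mathbb Z$, with the classes given by parity, so that $03$, $14$ and $25$ are light. The other six branches form a hexagon $0,1,\dots,5$.

\paragraph{Case 1: No two light branches of the hexagon are disjoint.} We may assume that all light branches of the hexagon meet the vertex $1$. If $|14|\ge2$, use $\Theta_1$ and the $\theta$-graph formed by the hexagon and $14$. Every light branch is omitted by one of the two. If $|14|=1$, use $\Theta_0$ and $\Theta_2$. Every light branch except $14$ is omitted by one of them, and so is the heavy branch $23$, which has length at least $|14|$.

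\paragraph{Case 2: Two light branches of the hexagon are disjoint.} Up to symmetry, they are $01,34$ or $01,23$. We derive a contradiction.

First, $z_e\ne0$ for every light branch $e$. Indeed, $H-e$ is a subdivided $K_4$, and a $\theta_3$-subgraph of it omits either one branch of $H$ disjoint from $e$, or the two other branches at one end of $e$. There are at least five light branches. If $z_e=0$, Lemma \ref{lem:zero} would force them to be exactly the five branches meeting the ends of $e$. No three of those are pairwise disjoint.

Call a light branch $e$ \emph{quiet} if $z_e$ has zero flow through both its ends. Then $z_e$ is a nonzero multiple of the unit circulation around the four branches disjoint from $e$. Each of the vertices $0,1,3$ meets two light branches, so $01$ and $03$ are quiet by Lemma \ref{lem:light}(b). Both are disjoint from $25$, so by \eqref{eq:skew} each of $z_{25}(01)$ and $z_{25}(03)$ is $\pm1$. By conservation of flow at $0$, the number $z_{25}(05)$ is even. On the other hand, $\mu(05)\le2$ by \eqref{eq:triangle}, so $|z_{25}(05)|\le1$ by Lemma \ref{lem:light}(b). Hence $z_{25}$ has zero flow through $5$.

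For the pair $01,34$, the symmetry $i\mapsto i+3$ shows that $z_{25}$ also has zero flow through $2$. For the pair $01,23$, the symmetry $i\mapsto3-i$ shows that $z_{14}$ has zero flow through $4$. In either case, each of the remaining four vertices meets two light branches. So $03$, $14$ and $25$ are all quiet.

Call these branches $e_1,e_2,e_3$, each oriented from its even end to its odd end. A walk around the cycle disjoint from $e_i$ traverses the other two either both forward or both backward. So there is $\kappa_i\ne0$ with $z_{e_i}(e_j)=\kappa_i$ for both $j\ne i$. Now \eqref{eq:skew} gives $\kappa_1=-\kappa_2=\kappa_3=-\kappa_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:relation} and Proposition \ref{prop:upper} give the upper bound. For the lower bound, we have seen that we may assume \eqref{eq:short}. Proposition \ref{prop:barbell}, Lemma \ref{lem:structure} and Propositions \ref{prop:theta3}--\ref{prop:K33} then give a cheap subgraph in every case.
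\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Arbitrary Graphs $Y$}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The graph $\FS(X,Y)$ is bipartite, since each move is a transposition. Placing two disjoint edges of $Y$ on two disjoint edges of $X$ gives two commuting moves, and hence a $4$-cycle.

A graph $Y$ without two disjoint edges consists of a triangle or a star, call it $Y_0$, together with isolated vertices. The isolated vertices never move. So $\FS(X,Y)$ is a disjoint union of copies of the graphs $\FS(X',Y_0)$, where $X'$ ranges over the induced subgraphs of $X$ with $|V(Y_0)|$ vertices. If $Y_0$ is a triangle, then $\FS(X',Y_0)$ is $K_{3,3}$, a $6$-cycle or a forest, according as $X'$ has three, two or fewer edges. If $Y_0$ is a star, apply Theorem \ref{thm:main} to each $X'$.
\end{proof}

\subsection{The Set $\mathcal G$}

\begin{proof}[Proof of Theorem \ref{thm:G}]
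By Theorem \ref{thm:main}, a graph lies in $\mathcal G$ exactly when it is basic and costs strictly less than each of its proper basic subgraphs. For the first five types, these are the inequalities that define $\tilde{\mathcal G}$ in \cite[Theorem 1.5]{Jeong}.

A $\tilde K_4$-graph has cost $2(a+b)+4(s+t+2)$. Its proper basic subgraphs are its cycles and the six graphs obtained by deleting a branch. It has cycles of lengths $t+2$ and $a+s+1$, so the first condition is necessary. That condition forces $t\ge2$. The remaining conditions come from the following comparisons.
\begin{center}
\begin{tabular}{lll}
Length of deleted branch & Cost of the subgraph & Condition\\ \hline
$s$ & $4(a+b+t+2)$ & $2s<a+b$\\
$b$ & $6(a+s+t+2)$ & $b<2a+s+t+2$\\
$t$, when $s\ge2$ & $4(a+b+s+2)$ & $2t<a+b$\\
$t$, when $s=1$ & $6(a+b+3)$ & $t\le a+b+1$
\end{tabular}
\end{center}
These imply all the other comparisons. Deleting the branch of length $a$ leaves a graph that costs at least as much as the one in the second row. Deleting one of the two single edges leaves a graph of cost at least $4(a+b+s+t+1)$, which is large enough because $a+b>2s\ge2$. Finally, $2s<a+b$ gives $s<b$, so every cycle has length at least $\min\{t+2,a+s+1\}$.
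\end{proof}

\subsection{Values and Computation}

\begin{proof}[Proof of Corollary \ref{cor:values}]
By Corollary \ref{cor:all}, the value $4$ occurs, and we need only consider the case in which $Y$ is $\Star_m$ together with isolated vertices. Suppose that the girth is finite. Let $H$ be a basic subgraph of least cost among those with at most $m$ vertices, and let $k=g(H)$. By Definition \ref{def:basic}, a basic graph of girth $k$ that is not a cycle costs at least $4k$. Hence
\[
\min\{k(k-1),4k\}\le c(H)\le k(k-1).
\]
For $k=3,4,5$ this gives $6,12,20$, all of which are attained by cycles. For $k\ge6$ it gives $c(H)\ge24$. Conversely, let $j\ge12$, and let $X$ consist of cycles of lengths $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ sharing one vertex. Then $\gamma(X)=2j$.

For the algorithm, list the paths of $X$ of lengths $1,2,\dots,n-1$ in turn, by extending shorter ones. If the total ever exceeds $2n^2$, discard the paths of the current length and stop. Examine all unions of at most $26$ listed paths, and return the least cost of one that is basic and has at most $m$ vertices, or $\infty$ if there is none. This takes polynomial time, and we must show that $H$ is examined.

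All single edges are listed, so we may assume that $|H|\ge10$. Put $\ell=\lfloor|H|/10\rfloor$. Suppose that two vertices of $X$ were joined by three distinct paths of length at most $\ell$. Their union would have at least two cycles, and so would contain a barbell or a $\theta_3$-graph with at most $3\ell$ edges. This subgraph would have at most $3\ell\le|H|-2\le|V(H)|$ vertices and cost at most $18\ell<2|H|\le c(H)$, contrary to the choice of $H$. So $X$ has at most $2n^2$ paths of length at most $\ell$, and all of them are listed. Every basic graph is an edge-disjoint union of at most six paths. Therefore $H$ is a union of at most $|H|/\ell+6\le26$ listed paths.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A. Akella and R. Li. Diameter bounds for friends-and-strangers graphs. arXiv:2509.23511, 2025.

\bibitem{ADK} N. Alon, C. Defant and N. Kravitz. Typical and extremal aspects of friends-and-strangers graphs. \emph{J. Combin. Theory Ser. B} 158 (2023), 3--42.

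\bibitem{BDGM} B. Baldissera, G. Dias do Couto, S. Griffiths and L. Moreira. The connectivity threshold for friends and strangers graphs. arXiv:2611.05254, 2026.

\bibitem{Bangachev} K. Bangachev. On the asymmetric generalizations of two extremal questions on friends-and-strangers graphs. \emph{European J. Combin.} 104 (2022), 103529.

\bibitem{DK} C. Defant and N. Kravitz. Friends and strangers walking on graphs. \emph{Combinatorial Theory} 1 (2021). arXiv:2009.05040.

\bibitem{Diestel} R. Diestel. \emph{Graph Theory}, fifth edition. Springer, 2017.

\bibitem{Jeong} R. Jeong. On structural aspects of friends-and-strangers graphs. arXiv:2203.10337, 2022.

\bibitem{JeongDiam} R. Jeong. On the diameters of friends-and-strangers graphs. arXiv:2201.00665, 2022.

\bibitem{KMS} D. Kornhauser, G. Miller and P. Spirakis. Coordinating pebble motion on graphs, the diameter of permutation groups, and applications. \emph{Proc. 25th Symposium on Foundations of Computer Science} (1984), 241--250.

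\bibitem{Krishnan} N. Krishnan. Tight probabilistic aspects of friends-and-strangers graphs. arXiv:2611.27207, 2026.

\bibitem{Wilson} R. M. Wilson. Graph puzzles, homotopy, and the alternating group. \emph{J. Combin. Theory Ser. B} 16 (1974), 86--96.

\end{thebibliography}

\end{document}
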